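\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mdef}{\refstepcounter{theorem}\medskip\noindent({\bf\thetheorem}) }
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{Classification of triangular braid representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An invertible solution $R$ of the constant Yang--Baxter equation is
\emph{triangular} if its product with the flip is a triangular matrix.
We classify the triangular solutions in every rank, up to change of basis and
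degeneration. Each class contains exactly one standard solution, given by a
recipe from a framed Dynkin diagram, and the underlying diagram always has a
finite root system. The first step of the proof applies to all rigid solutions.
It shows that each of them degenerates to a solution induced through a Nichols
algebra from a Hopf algebra generated by its coradical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which matrices give representations of the braid category? With $V=\C^N$, the
problem is to find the invertible $R\in\End(V\ot V)$ obeying the Yang--Baxter
equation (YBE)
\[
(R\ot 1)(1\ot R)(R\ot 1)=(1\ot R)(R\ot 1)(1\ot R).
\]
We call these \emph{solutions of rank $N$}. Quantum groups supply many
solutions. It is much less clear to what extent the equation forces a quantum
group to be present.

Hietarinta found all solutions of rank 2 \cite{Hi92}, and solved the upper
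triangular problem in rank 3 \cite{Hi93}. Martin and Rowell \cite{MR} classified
the charge-conserving solutions in every rank, and asked for extensions to other
classes of matrices. Additive charge conservation in rank 3 is treated in
\cite{HMR}. These works solve the cubic equations directly. In \cite{MR} this
can be done for all $N$ because there are only $2N^2-N$ unknowns, and each
equation involves at most three indices.

Here we treat a class with about $N^4/2$ unknowns. Let $P$ be the flip. We call
$R$ \emph{triangular} if, for some basis of $V$, the matrix $PR$ is upper
triangular in the lexicographically ordered basis of $V\ot V$. No conservation
law is assumed, and the eigenvalues are arbitrary. The class contains the
Drinfeld--Jimbo solutions on all finite-dimensional weight modules, their super
and multiparameter versions, the nilpotent families at roots of unity, and the
Jordanian solution. It also contains the solutions of \cite{MR} in which each
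county has one member.

We identify two solutions when their orbits under change of basis have
intersecting closures. They then give representations of each braid group $B_n$
with the same composition factors. The answer is as follows.

Take a finite set $\I$ of \emph{root nodes}, a finite set $\W$ of \emph{weight
nodes}, and a non-zero number $q_{ab}$ for each ordered pair of nodes. Each
weight node gives a vector, and each root node gives a raising operator and a
lowering operator. One commutation rule then determines a vector space $L_\q$,
and one recursion determines an operator $R_\q$ on $L_\q\ot L_\q$.
Theorem~\ref{th:main} says:
\begin{enumerate}
\item every triangular solution is equivalent to some $R_\q$;
\item once idle root nodes are deleted, $\q$ is unique up to renumbering;
\item the root nodes carry a finite root system.
\end{enumerate}
The diagrams with finite root system are listed by Heckenberger \cite{He09}, and
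the weights with $L_\q$ finite-dimensional by Azam, Yamane and Yousofzadeh
\cite{AYY}. So we obtain a complete list, without repetition, in every rank.
For example, a triangular solution with positive diagonal is equivalent to a
multiparameter Drinfeld--Jimbo solution for a semisimple Lie algebra
(Corollary~\ref{co:cartan}).

The proof rests on three observations.
\begin{enumerate}
\item[(a)] A rigid solution determines a smallest Hopf algebra $K(R)$, on which
the symmetries of $R$ act.
\item[(b)] If the orbit of $R$ is closed, then every natural filtration of
$K(R)$ and $V$ is split by a conserved charge (Lemma~\ref{le:split}). Three
applications of this produce a Nichols algebra and a highest weight module.
\item[(c)] For $R_\q$ the YBE is a straightening law. This forces the Nichols
algebra to have polynomial growth (Lemma~\ref{le:growth}).
\end{enumerate}
Points (a) and (b) do not use triangularity, and they give a structure theorem
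for all rigid solutions, Theorem~\ref{th:rigid}.

The connection between triangular solutions and pointed Hopf algebras is due to
Radford \cite{Ra} and Ufer \cite{Uf}. It does not itself give a list, since
pointed Hopf algebras and their modules are not classified. The filtrations used
in (b) come from the lifting method of Andruskiewitsch and Schneider \cite{AS}
and its extension by Andruskiewitsch and Cuadra \cite{AC}. The modules $L_\q$
are well known \cite{RS,AYY}. The argument for (c) is adapted from the treatment
of quantised coordinate rings in \cite[I.8]{BG}, and the passage from polynomial
growth to a finite root system is a theorem of Angiono and Garc\'ia Iglesias
\cite{AG}. What is new here is the use of closed orbits in (b), and the
resulting proof that the known construction exhausts the triangular solutions.

Section~\ref{s:braid} fixes the notion of equivalence, and Section~\ref{s:hopf}
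sets up the Hopf algebras. Section~\ref{s:main} gives the recipe and states the
theorems, which are proved in Sections~\ref{s:first} and~\ref{s:end}.
Section~\ref{s:future} says what is left open. Applications and examples are in
Appendix~\ref{s:apps}.

\section{Braid representations and equivalence}\label{s:braid}

We work over $\C$. A solution $R$ gives a monoidal functor from the braid
category, that is, representations $\rho^R_n$ of $B_n$ on $V^{\ot n}$ in which
$\sigma_i$ acts by $R$ on factors $i$ and $i+1$.

\mdef The solutions of rank $N$ form a closed subvariety of the affine variety
$GL(V\ot V)$. The group $GL(V)$ acts on it by
$\phi\cdot R=(\phi\ot\phi)R(\phi\ot\phi)^{-1}$. Write $\Aut(R)$ for the
stabiliser of $R$. A \emph{cocharacter} of an algebraic group is a homomorphism
to it from $\C^\times$. We use three facts of invariant theory.
\begin{enumerate}
\item[(G1)] The closure of an orbit contains exactly one closed orbit.
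\item[(G2)] Let $T\subset\Aut(R)$ be a torus. There is a cocharacter $\gamma$ of
$GL(V)$, commuting with $T$, such that $\lim_{z\to0}\gamma(z)\cdot R$ exists and
has closed orbit \cite[\S4]{Ke}.
\item[(G3)] If the orbit of $R$ is closed then $\Aut(R)$ is reductive \cite{Ma}.
\end{enumerate}

\mdef Two solutions are \emph{equivalent} if their orbit closures meet. By (G1)
this is an equivalence relation, and its classes correspond to the closed
orbits. By (G2), one passes from $R$ to its closed orbit by choosing a basis,
rescaling the basis vectors, and discarding the entries that tend to zero.

For each braid $b$ the function $R\mapsto\operatorname{tr}\rho_n^R(b)$ is regular
and invariant. Hence equivalent solutions have the same characters, and so the
same composition factors, for every $n$. The representations need not be
isomorphic. For other notions of equivalence see \cite{MRT,MR26}.

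\mdef Given a basis $e_1,\dots,e_N$ of $V$, define $\ell_{ij}\in\End(V)$ by
\[
R(e_i\ot v)=\sum_j\ell_{ij}(v)\ot e_j .
\]
We call $R$ \emph{block triangular} if there is a basis with $\ell_{ij}=0$ for
$j>i$. It is \emph{triangular} if the basis can be chosen so that, in addition,
each $\ell_{ii}$ is upper triangular. This agrees with the Introduction.

We call $R$ \emph{rigid} if the partial transpose $V^*\ot V\to V\ot V^*$,
$e_j^*\ot v\mapsto\sum_i\ell_{ij}(v)\ot e_i^*$, is invertible. For block
triangular $R$ the $\ell_{ii}$ are invertible, so $R$ is rigid.

\begin{lemma}\label{le:closure}
If $R$ is rigid, block triangular or triangular, then so is every solution in
the closure of its orbit.
\end{lemma}
\begin{proof}
The determinant of the partial transpose is an invariant function. Block
triangularity says that some complete flag $(E_i)$ has
$R(E_i\ot V)\subset V\ot E_i$. Triangularity adds the conditions
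$R(E_i\ot E_k)\subset V\ot E_{i-1}+E_k\ot E_i$. These are closed conditions on
the pair consisting of $R$ and the flag, and the flag variety is projective.
\end{proof}

\section{Hopf algebra generalities}\label{s:hopf}

Our Hopf algebras have bijective antipode $S$. For background see \cite{Mo,HS}.

\subsection{The Hopf algebra of a solution}\mbox{}

\mdef A \emph{Yetter--Drinfeld (YD) module} over $K$ is a left module $V$ with a
left coaction $\delta(v)=v_{-1}\ot v_0$ such that
\begin{equation}\label{eq:yd}
\delta(kv)=k_1v_{-1}S(k_3)\ot k_2v_0 .
\end{equation}
Its \emph{braiding} $v\ot w\mapsto v_{-1}w\ot v_0$ is invertible and obeys the
YBE. By \eqref{eq:yd}, the submodule generated by a subcomodule is a YD
submodule. The \emph{coefficients} $t_{ij}\in K$ of $V$ are defined by
$\delta(e_i)=\sum_jt_{ij}\ot e_j$. A solution is rigid if and only if it is the
braiding of a finite-dimensional YD module (Lyubashenko, Hayashi, Schauenburg;
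see \cite{Ta}).

\mdef\label{de:KR} Let $R$ be the braiding of a finite-dimensional YD module
$V$ over $K$. A \emph{test module} is a tensor product, possibly empty, of
copies of $V$ and of its iterated left and right duals. The common annihilator
of the test modules is a Hopf ideal. Take the Hopf subalgebra generated by the
$S^k(t_{ij})$, $k\in\Z$, and divide by this annihilator. Call the result $K(R)$.
Then $V$ is a YD module over $K(R)$, with the same braiding, and:
\begin{enumerate}
\item[(M1)] $K(R)$ is generated as an algebra by the $S^k(t_{ij})$;
\item[(M2)] an element acting as zero on all test modules is zero.
\end{enumerate}

The generators act on a test module $Z$ as the entries of the braidings of $V$
and its duals with $Z$. All these braidings are obtained from $R$ by
composition, inversion and partial transposition. So $K(R)$, as an algebra of
operators on the test modules, depends only on $R$. The same holds for its
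coproduct and for the coaction on $V$.

In particular $\Aut(R)$ acts on $K(R)$ by conjugation on the test modules. It
acts by Hopf algebra automorphisms, and the action and coaction on $V$ are
equivariant. The action of $\Aut(R)$ is rational by (M1).

\begin{lemma}[cf.\ \cite{Ra,Uf}]\label{le:pointed}
If $R$ is block triangular then $K(R)$ is pointed. Its group $G$ of group-like
elements acts faithfully on $V$, as the group generated by the $\ell_{ii}$.
\end{lemma}
\begin{proof}
Take the algebra freely generated by $t_{ij}$ for $j<i$ and by invertible
elements $t_{ii}$. Put $t_{ij}=0$ for $j>i$ and
$\Delta t_{ij}=\sum_kt_{ik}\ot t_{kj}$. With $\deg t_{ij}=i-j$ this is a graded
bialgebra, whose degree zero part is the group algebra generated by the
$t_{ii}$. Hence each quotient bialgebra is a pointed Hopf algebra, with group
generated by the $t_{ii}$ \cite[Ch.~5]{Mo}.

Let $t_{ij}$ act on $V$ by $\ell_{ij}$, and let $K$ be the quotient by the
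common annihilator of the $V^{\ot n}$, $n\ge0$. The YBE allows a crossing to
slide over $n$ further strands. This says that $R$ is a map of $K$-comodules.
Equivalently, the identity
\[
k_1v_{-1}\ot k_2v_0=(k_1v)_{-1}k_2\ot(k_1v)_0
\]
holds for $k=t_{ij}$. It then holds for the $t_{ii}^{-1}$ and for all products,
and it is equivalent to \eqref{eq:yd}. So $V$ is a YD module with braiding $R$,
and $K(R)$ is a quotient of $K$. Finally, a group-like element acting trivially
on $V$ acts trivially on all test modules.
\end{proof}

\subsection{Induction through a Nichols algebra}\mbox{}

\mdef Let $U$ be a YD module over a Hopf algebra $H$. The \emph{Nichols algebra}
$\B(U)$ is the connected graded Hopf algebra in YD modules over $H$ that has
degree one part $U$, is generated by $U$, and has no other primitive elements.
Its bosonisation $K=\B(U)\#H$ is a graded Hopf algebra with $K(0)=H$.

Let $Y$ be another YD module over $H$. Then $K\ot_HY$ is a graded YD module over
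$K$, with coaction given by \eqref{eq:yd}. Let $L(Y)$ be its quotient by the sum
of all graded YD submodules lying in positive degrees.

\begin{lemma}\label{le:L}
Let $V=\bigoplus_{n\ge0}V(n)$ be a graded YD module over $\B(U)\#H$. Suppose
that $V(0)$ generates $V$ as a module, and meets every non-zero subcomodule.
Then $V\cong L(V(0))$.
\end{lemma}
\begin{proof}
The action map $K\ot_HV(0)\to V$ is a surjection of graded YD modules, and its
kernel lies in positive degrees. It kills each graded YD submodule lying in
positive degrees, since the image is a subcomodule missing $V(0)$.
\end{proof}

\section{Constructions for the main Theorem}\label{s:main}

\subsection{The recipe}\mbox{}

\mdef A \emph{framed diagram} consists of finite sets $\I$ and
$\W\neq\emptyset$, and a matrix $\q=(q_{ab})$ of non-zero complex numbers
indexed by $\I\sqcup\W$. Its \emph{Dynkin diagram} has nodes $i\in\I$, labelled
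by $q_{ii}$. Distinct nodes $i,j$ are joined by an edge labelled $q_{ij}q_{ji}$
whenever this number is not~1.

Let $\alpha_a$ be the standard basis of $\Z^{\I\sqcup\W}$, and let $\q(\mu,\nu)$
be the bicharacter with $\q(\alpha_a,\alpha_b)=q_{ab}$.

\mdef\label{de:recipe} Let $\widetilde L$ have as basis the words
\[
x_{i_1}\cdots x_{i_n}v_s\qquad(n\ge0,\ i_1,\dots,i_n\in\I,\ s\in\W).
\]
Such a word has \emph{length} $n$ and \emph{weight}
$\alpha_{i_1}+\dots+\alpha_{i_n}+\alpha_s$. The operator $x_i$ adds a letter on
the left. For $v$ of weight $\mu$ put $g_av=\q(\alpha_a,\mu)v$. Define operators
$y_j$, $j\in\I$, by $y_jv_s=0$ and
\begin{equation}\label{eq:xy}
y_jx_iv=q_{ij}\,x_iy_jv+\delta_{ij}\bigl(1-\q(\mu,\alpha_i)\q(\alpha_i,\mu)\bigr)v .
\end{equation}
For each $n>0$, divide the length $n$ part of $\widetilde L$ by the subspace
killed by all products of $n$ operators $y_j$. The result is a weight-graded
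space
\[
L_\q=\bigoplus_{s\in\W}L_s ,
\]
where $L_s$ is spanned by the words ending in $v_s$. Define $R_\q$ on
$L_\q\ot L_\q$ by
\begin{equation}\label{eq:rec}
\begin{split}
R_\q(v_s\ot w)&=g_sw\ot v_s,\\
R_\q(x_iv\ot w)&=(x_i\ot1+g_i\ot x_i)R_\q(v\ot w)-R_\q(g_iv\ot x_iw).
\end{split}
\end{equation}
Lemma~\ref{le:recipe} will show that all these operators are well defined on the
quotient.

\mdef We call $\q$ a \emph{datum of rank $N$} if $\dim L_\q=N$ and no $x_i$ is
zero on $L_\q$. Two data are \emph{isomorphic} if they differ by renumberings of
$\I$ and of $\W$.

\mdef\label{de:lists} Write $\B_\q$ for the Nichols algebra of the braiding
$x_i\ot x_j\mapsto q_{ij}x_j\ot x_i$, where $i,j\in\I$. Its \emph{root system}
consists of the degrees of its Poincar\'e--Birkhoff--Witt generators and their
negatives. We use the following results.
\begin{enumerate}
\item[(R1)] $\B_\q$ has finite Gelfand--Kirillov dimension if and only if its
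root system is finite \cite{AG}.
\item[(R2)] The root system is finite if and only if each connected component of
the Dynkin diagram is a single node or appears in the tables of \cite{He09}.
\item[(R3)] For each finite root system, the tuples $(q_{is}q_{si})_{i\in\I}$
for which $L_s$ is finite-dimensional are listed in \cite{AYY}.
\end{enumerate}
In (R3), $L_s$ is the irreducible highest weight module of the generalised
quantum group attached to $\B_\q$. If $\B_\q$ is finite-dimensional then all
tuples occur.

\subsection{The statements}

\begin{theorem}\label{th:main}
Let $N\ge1$.

\noindent{\rm(I)} The assignment $\q\mapsto R_\q$ gives a bijection from the
isomorphism classes of data of rank $N$ to the equivalence classes of triangular
solutions of rank $N$. The $R_\q$ represent the closed orbits.

\noindent{\rm(II)} Every datum has a finite root system. Thus the data are
exactly the framed diagrams allowed by {\rm(R2)} and {\rm(R3)} in which no $x_i$
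acts as zero.
\end{theorem}

The first step holds with no assumption on the shape of the matrix.

\begin{theorem}\label{th:rigid}
Every rigid solution is equivalent to the braiding of a semisimple YD module
$L(Y)$ over $\B(U)\#H$. Here $H$ is a Hopf algebra generated by its coradical,
and $U$, $Y$ are finite-dimensional YD modules over $H$.

If the solution is block triangular, we may take $H=\C G$ for a group $G$ whose
centre has finite index. If it is triangular, we may take $G$ abelian and acting
diagonalisably on $U$ and $Y$.
\end{theorem}

\noindent Outline of proof. Section~\ref{s:first} proves
Theorem~\ref{th:rigid} by studying $K(R)$ on a closed orbit.
Section~\ref{s:end} identifies the triangular case with the recipe. It then
shows that $R_\q$ has closed orbit and determines $\q$, and finally bounds the
growth of $\B_\q$.

\section{Proof of Theorem~\ref{th:main}: first steps}\label{s:first}

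Throughout this section $R$ is a rigid solution with closed orbit, $K=K(R)$, and
$T$ is a maximal torus of $\Aut(R)$. By Lemma~\ref{le:closure} it is enough to
prove Theorem~\ref{th:rigid} for such $R$.

\subsection{A splitting lemma}\mbox{}

\mdef A cocharacter of $T$ gives gradings $K=\bigoplus K(n)$ and
$V=\bigoplus V(n)$, where $z\in\C^\times$ acts in degree $n$ by $z^n$. By
(\ref{de:KR}), $K$ is then a graded Hopf algebra and $V$ is a graded YD module.

A \emph{compatible filtration} consists of increasing exhaustive chains
$(F_n)_{n\in\Z}$ in $K$ and $(V_n)_{n\in\Z}$ in $V$, of $T$-stable subspaces,
such that $V_n=0$ for $n\ll0$ and
\begin{gather*}
1\in F_0,\qquad \varepsilon(F_{-1})=0,\qquad S(F_n)=F_n,\qquad
F_aF_b\subset F_{a+b},\qquad F_aV_b\subset V_{a+b},\\
\Delta F_n\subset\sum_aF_a\ot F_{n-a},\qquad
\delta V_n\subset\sum_aF_a\ot V_{n-a}.
\end{gather*}

\begin{lemma}[Splitting Lemma]\label{le:split}
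For each compatible filtration there is a cocharacter of $T$ such that
$F_n=\bigoplus_{m\le n}K(m)$ and $V_n=\bigoplus_{m\le n}V(m)$ for all $n$.
\end{lemma}
\begin{proof}
Choose a $T$-stable complement $V(n)$ to $V_{n-1}$ in $V_n$, and let $\gamma(z)$
act on it by $z^n$. We have
\[
R(V_a\ot V_b)\subset\sum_cV_{b+c}\ot V_{a-c},
\]
so $R$ does not raise total degree. Hence
$R'=\lim_{z\to\infty}\gamma(z)\cdot R$ exists. It has the same determinant as
$R$, so it is a solution, and it lies in the closed orbit of $R$. Thus
$\Aut(R')$ is conjugate to $\Aut(R)$. But $\Aut(R')$ contains the torus
generated by $T$ and $\gamma$. Comparing dimensions shows that $\gamma$ takes
values in $T$.

Grade $K$ and the test modules by $\gamma$. Choose a basis with
$e_i\in V(d_i)$. The coefficient $t_{ij}$ lies in $K(d_i-d_j)$. It also lies in
$F_{d_i-d_j}$, by the condition on $\delta$. The same holds for each
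$S^k(t_{ij})$. So (M1) gives $K(n)\subset F_n$.

Conversely, an element of $F_n$ raises degree by at most $n$ on $V$. The
conditions on $S$, $\Delta$ and $\varepsilon$ extend this to all test modules.
An element of $K(m)$ is homogeneous of degree $m$ on them. So (M2) gives
$F_n\cap K(m)=0$ for $m>n$. Since $F_n$ is $T$-stable it is graded, and the
lemma follows.
\end{proof}

\subsection{Three filtrations}

\begin{lemma}\label{le:ss}
The YD module $V$ is semisimple.
\end{lemma}
\begin{proof}
Put $F_n=0$ for $n<0$ and $F_n=K$ for $n\ge0$. Let $(V_n)$ be the socle series
of $V$ as a YD module. This is a compatible filtration. In the resulting grading
$K=K(0)$. So each $V(n)$ is a YD submodule, isomorphic to the semisimple layer
$V_n/V_{n-1}$.
\end{proof}

Let $H$ be the subalgebra of $K$ generated by the coradical. It is a Hopf
subalgebra, since $S$ permutes the simple subcoalgebras.

\begin{lemma}\label{le:corad}
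There is a cocharacter of $T$ for which $K$ and $V$ have non-negative degrees,
$K(0)=H$, and
\begin{equation}\label{eq:wedge}
\Delta^{-1}(H\ot K+K\ot H)=K(0)\oplus K(1).
\end{equation}
For this grading every non-zero subcomodule of $V$ meets $V(0)$.
\end{lemma}
\begin{proof}
Put $F_n=0$ for $n<0$, $F_0=H$, and $F_n=\Delta^{-1}(H\ot K+K\ot F_{n-1})$ for
$n>0$. Since $H$ contains the coradical, this is an exhaustive Hopf algebra
filtration \cite{AC}. Put $V_n=\delta^{-1}(F_n\ot V)$. Both chains are
$T$-stable.

Equation \eqref{eq:yd} gives $F_aV_b\subset V_{a+b}$. For $v\in V_n$,
coassociativity gives
\[
(1\ot\delta)\delta v\in\sum_aF_a\ot F_{n-a}\ot V.
\]
Expand the first factor in a basis of $K$ adapted to the filtration. This shows
that $\delta v\in\sum_aF_a\ot V_{n-a}$. So Lemma~\ref{le:split} applies, and
\eqref{eq:wedge} is its statement about $F_1$. Lastly, every simple subcomodule
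of $V$ has its coefficients in the coradical, and so lies in $V_0=V(0)$.
\end{proof}

We keep this grading from now on. The projection $K\to K(0)$ gives
$K=\B\#H$, where the algebra of coinvariants $\B$ is a connected graded Hopf
algebra in YD modules over $H$. Put $U=\B(1)$.

\begin{lemma}\label{le:nichols}
We have $\B=\B(U)$, and $U$ is finite-dimensional.
\end{lemma}
\begin{proof}
A primitive element $x$ of $\B$ has coproduct $x\ot1+x_{-1}\ot x_0$ in $K$, with
$x_{-1}\in H$. By \eqref{eq:wedge} it lies in $U$. So we must show that $U$
generates $\B$.

Let $J=\bigoplus_{n>0}K(n)$. This is a $T$-stable Hopf ideal acting nilpotently
on $V$. Put $F_{-n}=J^n$ for $n>0$ and $F_n=K$ for $n\ge0$, and let $V_n=F_nV$.
This is a compatible filtration, the condition on $\delta$ following from
\eqref{eq:yd}. Apply Lemma~\ref{le:split} and reverse the sign of the degree. We
get a second grading $K=\bigoplus_{n\ge0}K[n]$ with
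\[
J^n=\bigoplus_{m\ge n}K[m].
\]
Hence $K[n]=K[1]^n$ for $n\ge1$.

Both gradings come from $T$, so they commute. Both have positive part $J$, so
$K[0]=K(0)=H$. Thus $\B$ is connected for the second grading too, and it is
generated by $\B[1]$. The elements of $\B[1]$ are primitive for degree reasons.
So they lie in $U$, and $U$ generates $\B$.

Now regard $V$ as a $\B$-comodule in YD modules over $H$. Its degree one
coefficients span a finite-dimensional YD submodule $U'\subset U$. The space
$U'H$ is stable under $S^{\pm1}$ and under multiplication by $H$ on both sides,
and it contains the $t_{ij}$ of degree one. By (M1) it equals $K(1)=UH$. So
$U=U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Put $Y=V(0)$. The YD submodule $KY$ has a complement by Lemma~\ref{le:ss}, and
this complement is zero by Lemma~\ref{le:corad}. So $V\cong L(Y)$ by
Lemmas~\ref{le:nichols} and~\ref{le:L}.

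Suppose that $R$ is block triangular. By Lemma~\ref{le:pointed}, $H=\C G$ with
$G\subset GL(V)$. Since $R$ is $K$-linear we have $G\subset\Aut(R)$. The torus
$T$ acts rationally on $K$ and permutes the linearly independent set $G$. Its
orbits in $G$ are therefore finite, and hence trivial. So $G$ centralises $T$.
By (G3), the centraliser of $T$ in $\Aut(R)$ has identity component $T$. Thus
$G\cap T$ is central and of finite index in $G$. It acts diagonalisably, so $V$
is a completely reducible $G$-module.

If $R$ is triangular then $G$ is also triangularisable, by
Lemma~\ref{le:pointed}. Hence it is diagonalisable, and in particular abelian.
By (M1) it acts diagonalisably on $K$ by conjugation, and so on $U$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: conclusion}\label{s:end}

\subsection{The recipe gives all triangular solutions}\mbox{}

\mdef A \emph{realisation} of a framed diagram $\q$ is an abelian group $G$ with
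elements $g_a$ and characters $\chi_b$ such that $\chi_b(g_a)=q_{ab}$. The free
abelian group on the nodes gives one. Let $U$ have basis $x_i$, $i\in\I$, and
let $Y$ have basis $v_s$, $s\in\W$. They are YD modules over $\C G$, the basis
vector at node $a$ having $G$-degree $g_a$ and character $\chi_a$. In
$K=\B_\q\#\C G$ we have
\[
\Delta x_i=x_i\ot1+g_i\ot x_i,\qquad S(x_i)=-g_i^{-1}x_i,\qquad
gx_ig^{-1}=\chi_i(g)x_i .
\]

\begin{lemma}\label{le:recipe}
For any realisation, $L(Y)=L_\q$, and its braiding is given by \eqref{eq:rec}.
If $L_\q$ is finite-dimensional then $R_\q$ is a triangular solution.
\end{lemma}
\begin{proof}
Let $v\in L(Y)$ have $G$-degree $g$. By coassociativity we may write
\begin{equation}\label{eq:coact}
\delta v=g\ot v+\sum_jx_jg_j^{-1}g\ot y_jv+\cdots,
\end{equation}
where the omitted terms have degree at least 2 in $K$. This defines operators
$y_j$ on $L(Y)$. By \eqref{eq:yd},
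\[
\delta(x_iv)=x_iv_{-1}\ot v_0+g_iv_{-1}\ot x_iv_0
 -g_iv_{-1}g_i^{-1}x_i\ot g_iv_0 .
\]
Take $v$ to be a word. The terms of degree one in $K$ then give \eqref{eq:xy}.
So the natural surjection $\widetilde L\to L(Y)$ commutes with the $x_i$ and
$y_j$. It is an isomorphism in length zero.

Since $\B_\q$ is a Nichols algebra, the iterated coproduct
$K(n)\to K(1)^{\ot n}$ is injective. So if $v$ is killed by all $y_j$, then
$\delta v=g\ot v$. Such vectors of positive length generate a YD submodule in
positive degrees, and hence are zero in $L(Y)$. It follows that the kernel of
$\widetilde L\to L(Y)$ is the subspace removed in (\ref{de:recipe}).

The first line of \eqref{eq:rec} is the definition of the braiding, and the
second says that the braiding commutes with $\Delta x_i$. Finally, order a
weight basis $(e_a)$ by increasing length. Let $e_a$ have weight $\mu_a$, and
put $p_{ac}=\q(\mu_a,\mu_c)$. By \eqref{eq:coact},
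\begin{equation}\label{eq:shape}
R_\q(e_a\ot e_c)\in p_{ac}\,e_c\ot e_a
+\operatorname{span}\{e_{c'}\ot e_{a'}: a'<a,\ c'>c\}.
\end{equation}
So $R_\q$ is triangular.
\end{proof}

\begin{lemma}\label{le:onto}
A triangular solution with closed orbit is, after a change of basis, $R_\q$ for
some datum $\q$.
\end{lemma}
\begin{proof}
By Section~\ref{s:first}, $K(R)=\B(U)\#\C G$ and $V=L(Y)$, where $U$ and $Y$
have bases of $G$-homogeneous eigenvectors. These bases give a framed diagram
with a realisation, and $R=R_\q$ by Lemma~\ref{le:recipe}. If some $x_i$ acted
as zero on $V$, it would act as zero on every test module, contrary to (M2).
\end{proof}

\subsection{Distinct data are inequivalent}\mbox{}

\mdef\label{de:facts} Let $\q$ be a datum and $V=L_\q$. By construction, each
non-zero weight vector of $L_s$ is taken to a non-zero multiple of $v_s$ by some
word in the $y_j$. This has three consequences.
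\begin{enumerate}
\item[(i)] A weight-graded subspace stable under all $x_i$ and $y_j$ is a sum of
some of the $L_s$.
\item[(ii)] Each $y_j$ is non-zero on $V$, because $x_j$ is.
\item[(iii)] For each $j$ there is $h_j\in G$ such that a non-zero multiple of
$x_jh_j$ is a coefficient of $V$ in a weight basis. This follows from (ii) and
\eqref{eq:coact}.
\end{enumerate}
Each $\alpha_s$ is a weight of $V$, and each $\alpha_i$ is a difference of two
weights. So the torus $T_\q=(\C^\times)^{\I\sqcup\W}$ acts faithfully on $V$
through the weights. It fixes $R_\q$.

\begin{lemma}\label{le:closed}
The orbit of $R_\q$ is closed, and $T_\q$ is a maximal torus of $\Aut(R_\q)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a cocharacter of $GL(V)$ commuting with $T_\q$, such that
$\lim_{z\to0}\gamma(z)\cdot R_\q$ exists. We show that $\gamma$ takes values in
$T_\q$. Both claims follow, the first by (G2).

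For a non-zero operator $A$ on $V$, let $o(A)$ be the lowest $\gamma$-degree
occurring in $A$. Consider the part of $PR_\q$ that lowers the weight of the
first factor by $\alpha_i$. By \eqref{eq:coact} it is $(y_i\ot x_i)D_i$, where
$D_i$ acts by a non-zero scalar on each product of weight spaces. Since $\gamma$
preserves the weight spaces, this part has a limit of its own. Therefore
\[
o(x_i)+o(y_i)\ge0 .
\]
The $\alpha_i$ are part of a basis of the character lattice of $T_\q$. So we may
multiply $\gamma$ by a cocharacter of $T_\q$ to arrange that $o(x_i)=0$ for all
$i$. Then $o(y_i)\ge0$ for all $i$.

For each $n$, the span of the vectors of $\gamma$-degree at least $n$ is now
stable under all $x_i$ and $y_i$. By (\ref{de:facts})(i) it is a sum of some of
the $L_s$. As $\gamma$ preserves each $L_s$, it acts there by scalars. So it
takes values in $T_\q$.
\end{proof}

\begin{lemma}\label{le:unique}
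The solution $R_\q$, up to change of basis, determines the datum $\q$ up to
isomorphism.
\end{lemma}
\begin{proof}
Use the realisation in which $G$ is the group generated by the operators $g_a$
on $V$. The characters $\chi_s$ and $\chi_i$ are given by its actions on the
vectors $v_s$ and on the non-zero operators $x_i$. We claim that
$K=\B_\q\#\C G$ is $K(R_\q)$.

The $G$-degrees of the weight vectors generate $G$. Together with
(\ref{de:facts})(iii) this gives (M1). For (M2), recall that a non-zero Hopf
ideal of a pointed Hopf algebra contains a non-zero element $u$ with
$\Delta u=u\ot1+g\ot u$ for some group-like $g$. This follows from the theorems
of Heyneman--Radford and Taft--Wilson \cite[\S\S5.3--5.4]{Mo}. In $K$, such an
element is a linear combination of $1-g$ and the $x_i$. These operators shift
weights by different amounts, and each is non-zero on $V$ unless it is zero in
$K$. So $u$ does not annihilate $V$. This proves the claim.

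By (\ref{de:KR}), $R_\q$ therefore determines the pair $(K,V)$. From it we
recover $G$ as the group of group-like elements, $U$ from the first layer of the
coradical filtration, and $Y$ as the socle of the comodule $V$. The
one-dimensional YD summands of $U$ and $Y$ give the pairs $(g_a,\chi_a)$ up to
order, and these give $\q$.
\end{proof}

Part (I) of Theorem~\ref{th:main} now follows. The map is defined by
Lemma~\ref{le:recipe}. It is onto by Lemmas~\ref{le:closure} and~\ref{le:onto}.
It is injective by (G1) and Lemmas~\ref{le:closed} and~\ref{le:unique}.

\subsection{Finiteness of the root system}

\begin{lemma}\label{le:growth}
If $\q$ is a datum of rank $N$, then $\B_\q$ has Gelfand--Kirillov dimension at
most $N^2$.
\end{lemma}
\begin{proof}
Use the basis of \eqref{eq:shape}, with coefficients $t_{ab}$. The braiding is a
comodule map, so
\[
\delta\bigl(R_\q(e_a\ot e_c)\bigr)=(1\ot R_\q)\,\delta(e_a\ot e_c).
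\]
Comparing the coefficients of $e_d\ot e_b$ gives
\begin{equation}\label{eq:straight}
p_{ac}\,t_{cd}t_{ab}-p_{bd}\,t_{ab}t_{cd}\in
\operatorname{span}\{t_{c'd}t_{a'b}:a'<a\}
+\operatorname{span}\{t_{ab'}t_{cd'}:b'>b\}.
\end{equation}
Order the pairs of indices by $(a',b')<(a,b)$ if $a'<a$, or if $a'=a$ and
$b'>b$. List the coefficients in this order as $u_1,\dots,u_M$, where $M=N^2$.
For $i<j$, equation \eqref{eq:straight} expresses $u_ju_i$ as a multiple of
$u_iu_j$, plus a combination of products $u_ku_l$ and $u_lu_k$ with $k<i$.

Give $u_i$ the positive degree $d_i=2^M-2^{M-i}$. For $k<i<j$ and any $l$,
\[
d_k+d_l<2^{M+1}-2^{M-i+1}<d_i+d_j .
\]
So putting two adjacent factors in order introduces only monomials of the same
length and smaller degree. By induction, every product of $n$ coefficients is a
combination of ordered monomials $u_1^{n_1}\cdots u_M^{n_M}$ with
$\sum n_i=n$. There are $\binom{n+M-1}{M-1}$ of these.

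By (\ref{de:facts})(iii), this bounds the dimension of the span of the words of
length $n$ in the $x_jh_j$. Such a word is a non-zero multiple of the same word
in the $x_j$, times a group element depending only on its multidegree. Hence
this span has the same dimension as $\B_\q(n)$, and the lemma follows.
\end{proof}

By (R1), the root system of $\B_\q$ is finite. This proves part (II), and
completes the proof of Theorem~\ref{th:main}. \qed

\section{Future directions}\label{s:future}

The results above do not classify all solutions of the YBE. Four questions
remain.
\begin{enumerate}
\item Theorem~\ref{th:rigid} leaves open the Hopf algebras $H$ generated by
their coradical. Which of them occur?
\item For block triangular solutions it leaves Nichols algebras over groups with
centre of finite index. Which of these act on a finite-dimensional $L(Y)$ with
$U$ acting faithfully?
\item Charge-conserving solutions having a county with two or more members are
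not rigid. Is there a form of Lemma~\ref{le:corad} for bialgebras that would
include them?
\item Our equivalence forgets extensions. Which of the solutions degenerating to
a given $R_\q$ have isomorphic braid group representations?
\end{enumerate}

\appendix
\section{Applications and examples}\label{s:apps}

\subsection{The role of the diagonal}
The \emph{diagonal} of a triangular solution is the multiset of eigenvalues of
$PR$. It is constant on equivalence classes. For $R_\q$ it consists of the
numbers $p_{ac}$ in \eqref{eq:shape}.

\begin{corollary}\label{co:finite}
The triangular solutions with a given diagonal fall into finitely many
equivalence classes.
\end{corollary}
\begin{proof}
The weights of $L_\q$ generate $\Z^{\I\sqcup\W}$, so $|\I|+|\W|\le N$. Each
$\alpha_a$ is a weight or a difference of two weights. So each $q_{ab}$ is a
product of at most four diagonal entries or their inverses.
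\end{proof}

\mdef Let $v$ have weight $\mu$ and satisfy $y_iv=0$. Put $q=q_{ii}$ and
$\nu=\q(\mu,\alpha_i)\q(\alpha_i,\mu)$. Induction on $n$ in \eqref{eq:xy} gives
\begin{equation}\label{eq:one}
y_ix_i^nv=(1+q+\dots+q^{n-1})(1-q^{n-1}\nu)\,x_i^{n-1}v .
\end{equation}

\begin{corollary}\label{co:cartan}
Suppose that the diagonal of a triangular solution generates a torsion-free
subgroup of $\C^\times$. Then its datum satisfies
\[
q_{ij}q_{ji}=q_{ii}^{\,a_{ij}},\qquad q_{is}q_{si}=q_{ii}^{-m_{is}},
\]
where $(a_{ij})$ is the Cartan matrix of a semisimple Lie algebra, possibly
zero, and the $m_{is}$ are non-negative integers. Thus $R_\q$ is a
multiparameter Drinfeld--Jimbo solution, on the sum of the irreducible modules
with highest weights $(m_{is})_{i\in\I}$.
\end{corollary}
\begin{proof}
First, $q_{ii}\neq1$. To see this, take a weight vector $v$ of least length with
$x_iv\ne0$. Its weight does not involve $\alpha_i$, so $y_iv=0$. For $j\ne i$ we
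have $y_jx_iv=q_{ij}x_iy_jv=0$. Hence $y_ix_iv\ne0$, so $\nu\ne1$. If $q_{ii}=1$
then \eqref{eq:one} gives $x_i^nv\ne0$ for all $n$, which is impossible.

As $q_{ii}$ lies in the group generated by the diagonal, it is not a root of
unity. The root system is finite, so some power of $\operatorname{ad}x_i$ kills
$x_j$ for each $j\neq i$. By \cite{Ro} this forces
$q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ with $a_{ij}\le0$. A braiding of this form has
finite root system exactly when $(a_{ij})$ is of finite type \cite{He06}. The
condition on $q_{is}q_{si}$ follows from \eqref{eq:one} with $v=v_s$.
\end{proof}

\subsection{Charge conservation and low ranks}

\begin{proposition}
A datum of rank $N$ has $|\I|+|\W|\le N$. Equality holds if and only if $R_\q$
is charge-conserving in some basis.
\end{proposition}
\begin{proof}
A solution is charge-conserving in some basis exactly when its stabiliser
contains a torus of dimension $N$. Now apply Lemma~\ref{le:closed}.
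\end{proof}

So the triangular solutions of \cite{MR} are the case in which the number of
nodes is as large as possible.

\mdef Take one root node $1$ and one weight node $s$. Put $q=q_{11}$ and
$\nu=q_{1s}q_{s1}\ne1$. By \eqref{eq:one}, the rank is the least $n$ for which
$1+q+\dots+q^{n-1}=0$ or $\nu=q^{1-n}$.

In rank 2, write $v=v_s$ and $w=x_1v_s$. The recipe gives
\begin{align*}
R_\q(v\ot v)&=q_{ss}\,v\ot v, &
R_\q(v\ot w)&=q_{ss}q_{s1}\,w\ot v,\\
R_\q(w\ot w)&=q_{ss}q\nu\,w\ot w, &
R_\q(w\ot v)&=q_{ss}q_{1s}\,v\ot w+q_{ss}(1-\nu)\,w\ot v .
\end{align*}
The cases $\nu=q^{-1}$ and $q=-1$ are the types $\mathsf f$ and $\mathsf a$ of
\cite{MR}, with $\alpha=q_{ss}$ and $\beta=-q_{ss}\nu$.

\mdef A datum of rank 3 either has three nodes, or has one node of each kind. So
every triangular solution of rank 3 is equivalent to a charge-conserving
solution, or to a member of one of the following two families:
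\begin{enumerate}
\item $\nu=q^{-2}$ with $q\ne\pm1$, which is the spin-1 family;
\item $q$ a primitive cube root of unity with $\nu\ne1,q^{-1}$, which is the
nilpotent family.
\end{enumerate}

\begin{thebibliography}{MR26}

\bibitem[AC]{AC} N.~Andruskiewitsch and J.~Cuadra, On the structure of
(co-Frobenius) Hopf algebras, \emph{J. Noncommut. Geom.} 7 (2013).

\bibitem[AG]{AG} I.~Angiono and A.~Garc\'ia Iglesias, Finite GK-dimensional
Nichols algebras of diagonal type and finite root systems, arXiv:2212.08169.

\bibitem[AS]{AS} N.~Andruskiewitsch and H.-J.~Schneider, Pointed Hopf algebras,
in \emph{New Directions in Hopf Algebras}, MSRI Publ. 43, 2002.

\bibitem[AYY]{AYY} S.~Azam, H.~Yamane and M.~Yousofzadeh, Classification of
finite-dimensional irreducible representations of generalized quantum groups via
Weyl groupoids, \emph{Publ. RIMS} 51 (2015).

\bibitem[BG]{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Lectures on Algebraic
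Quantum Groups}, Birkh\"auser, 2002.

\bibitem[He06]{He06} I.~Heckenberger, The Weyl groupoid of a Nichols algebra of
diagonal type, \emph{Invent. Math.} 164 (2006).

\bibitem[He09]{He09} I.~Heckenberger, Classification of arithmetic root systems,
\emph{Adv. Math.} 220 (2009).

\bibitem[Hi92]{Hi92} J.~Hietarinta, All solutions to the constant quantum
Yang--Baxter equation in two dimensions, \emph{Phys. Lett. A} 165 (1992).

\bibitem[Hi93]{Hi93} J.~Hietarinta, The upper triangular solutions to the
three-state constant quantum Yang--Baxter equation, \emph{J. Phys. A} 26 (1993).

\bibitem[HMR]{HMR} J.~Hietarinta, P.~Martin and E.~C.~Rowell, Solutions to the
constant Yang--Baxter equation: additive charge conservation in three
dimensions, arXiv:2310.03816.

\bibitem[HS]{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf Algebras and
Root Systems}, Amer. Math. Soc., 2020.

\bibitem[Ke]{Ke} G.~R.~Kempf, Instability in invariant theory, \emph{Ann. of
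Math.} 108 (1978).

\bibitem[Ma]{Ma} Y.~Matsushima, Espaces homog\`enes de Stein des groupes de Lie
complexes, \emph{Nagoya Math. J.} 16 (1960).

\bibitem[Mo]{Mo} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings},
CBMS 82, Amer. Math. Soc., 1993.

\bibitem[MR]{MR} P.~Martin and E.~C.~Rowell, Classification of spin-chain braid
representations, arXiv:2112.04533.

\bibitem[MR26]{MR26} P.~Martin and E.~C.~Rowell, Notions of equivalence among
constant Yang--Baxter operators: to $\infty$-equivalence and beyond,
arXiv:2609.38290.

\bibitem[MRT]{MRT} P.~Martin, E.~C.~Rowell and F.~Torzewska, A categorical
perspective on braid representations, arXiv:2506.07950.

\bibitem[Ra]{Ra} D.~E.~Radford, Solutions to the quantum Yang--Baxter equation
arising from pointed bialgebras, \emph{Trans. Amer. Math. Soc.} 343 (1994).

\bibitem[Ro]{Ro} M.~Rosso, Quantum groups and quantum shuffles, \emph{Invent.
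Math.} 133 (1998).

\bibitem[RS]{RS} D.~E.~Radford and H.-J.~Schneider, On the simple
representations of generalized quantum groups and quantum doubles,
\emph{J. Algebra} 319 (2008).

\bibitem[Ta]{Ta} M.~Takeuchi, Survey of braided Hopf algebras, \emph{Contemp.
Math.} 267 (2000).

\bibitem[Uf]{Uf} S.~Ufer, Triangular braidings and pointed Hopf algebras,
\emph{J. Pure Appl. Algebra} 210 (2007).

\end{thebibliography}
\end{document}
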